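\documentclass{article}
\usepackage{latexsym,amsmath,amssymb}
\newtheorem{lemma}{LEMMA}
\newtheorem{nim}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\lu}{\mathsf{u}}
\newcommand{\ld}{\mathsf{d}}
\begin{document}
\title{Which Moves Can Be Adjoined to Nim and Its Relatives?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adjoin to nim the move of removing $a_1,\dots,a_n$ tokens from its $n$
piles. Blass, Fraenkel and Guelman determined when this move joins two
positions of equal Sprague-Grundy value, and when it joins two positions
of value 0. We determine the whole set of values for which this happens.
For $n\ge3$ it is empty, or contains every value, or is obtained by
prescribing one binary digit. We then show that, unless P$\,=\,$NP, no
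efficient criterion exists for nim in any base $b\ge4$, or for Moore's
Nim$_p$ with any $p\ge3$: deciding whether an adjoined move changes the
winning strategy is NP-complete. Base 3 and Nim$_2$ remain open.
\end{abstract}

\section{Introduction}

One way of finding out what the strategy of a combinatorial game depends
on is to enlarge its set of moves and watch for the strategy to break.
We do this for {\it take-away games\/}. A position is a vector
$x\in\N^n$ of pile sizes, where $\N=\{0,1,2,\dots\}$. A move subtracts
a vector from a prescribed set of nonzero vectors in $\N^n$, leaving no
pile negative, and a player who cannot move loses. In {\sl nim\/} the
prescribed vectors are those with one nonzero entry, and the
Sprague-Grundy (S-G) value of a position is the nim-sum of its piles.
The positions of value 0 are the $P$-positions. For background see
[BCG1982].

Let $a\in\N^n$ be nonzero. In the language of [BFG1998], $a$
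{\it short-circuits\/} the value $R$ if there is a position $x$ such
that $x$ and $x+a$ both have value $R$. Write $\RR(a)$ for the set of
these values. When $a$ is adjoined as a move, one of three things
happens (see Lemma~1 below).
\begin{enumerate}
\item $\RR(a)$ is empty, and the S-G function is unchanged.
\item $\RR(a)$ is nonempty but omits 0. The $P$-positions are unchanged,
but the game behaves differently in sums. The least value affected is
$\min\RR(a)$.
\item $\RR(a)$ contains 0, and the $P$-positions change.
\end{enumerate}

For nim, Fraenkel and Lorberbom [FrL1991] found a parity condition that
implies case~1, and conjectured that it is also necessary. Blass,
Fraenkel and Guelman [BFG1998] proved this and characterized case~3.
Their two theorems thus tell whether $\RR(a)$ is empty and whether it
contains 0. Our Theorem~1 gives $\RR(a)$ itself, and so contains both.

The same questions arise for two relatives of nim. In {\sl Moore's
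Nim}$_p$ a move reduces at least one and at most $p$ piles, and the
$P$-positions are those in which every binary column sum is divisible
by $p+1$ [Moo1910]. By {\sl base-$b$ nim\/} we mean any take-away game
whose S-G function is addition without carry in base $b$. Such games
were found by Flanigan; see Irie [Iri2018], who constructs them for all
mixed bases $(\beta_0,\beta_1,\dots)$. Irie showed that, for $n\ge2$,
the direct analogue of the parity condition characterizes case~1 only
in the bases $(\beta_0,2,2,\dots)$. For the other bases he gave a
recursive description of case~1, which runs through up to $2^n$ carry
vectors at each digit.

One would like to replace this recursion by an explicit criterion like
the binary one, and to have a criterion for case~3 too. Theorem~2 shows
that both problems are NP-complete in every fixed base $b\ge4$, and that
case~3 is NP-complete for Nim$_p$ for every fixed $p\ge3$. This leaves
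the modulus 3, that is, base 3 and Nim$_2$, which we have not settled.

The reduction passes through a problem of placing steps in time windows.
It resembles the general factor problem, which is hard for arbitrary
bipartite graphs [Cor1988], but our windows have to be intervals. Nested
windows were used to encode satisfiability, for a different scheduling
problem, by Elffers and de Weerdt [EdW2014]. The only hardness result we
rely on is that of de Berg and Khosravi [dBK2012].

The results are stated in \S2 and proved in \S3. The proof of Theorem~1
constructs the position $x$ for every $R\in\RR(a)$.

\section{The Main Results}

We write $s^{(j)}$ for the digit of $s\in\N$ in position $j\ge0$. In
Definition~1, Theorem~1 and Corollary~1 the game is nim and the base
is~2.\medskip

\textbf{Definition 1.}\quad Let $a\in\N^n$ be nonzero. Let $\sigma$ be
the nim-sum of the $a_i$, and let $k$ be the lowest position in which
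some $a_i$ has a 1-bit. As in [BFG1998], $a$ is {\it balanced\/} if
$\sigma^{(k)}=0$.

\begin{nim}$\!${\bf .}
Let $n\ge2$ and let $a\in\N^n$ be nonzero. If $a$ is not balanced, then
$\RR(a)=\emptyset$. If $a$ is balanced, then $\RR(a)$ is as follows.
\begin{enumerate}
\item If $a_i^{(k)}=0$ for some $i$, then $\RR(a)=\N$.
\item If $a_i^{(k)}=1$ for all $i$ and $n\ge3$, then
$\RR(a)=\{R\in\N: R^{(k)}=\sigma^{(k+1)}\}$.
\item If $n=2$, then $R\in\RR(a)$ if and only if
$R^{(k)}=\sigma^{(k+1)}$ and the following holds for every $j>k$ with
$R^{(j)}\ne\sigma^{(j+1)}$. If there is a position $l\ge j$ with
$(a_1^{(l)},a_2^{(l)})\ne(a_1^{(l+1)},a_2^{(l+1)})$, then the least such
$l$ satisfies $\sigma^{(l)}=\sigma^{(l+1)}$ and
$R^{(l+1)}=\sigma^{(l+2)}$.
\end{enumerate}
\end{nim}

For example, $(3,5,8)$ short-circuits every value, $(1,1,1,3)$ exactly
the odd values, and $(1,3)$ exactly the values $R\equiv1\pmod4$. In all
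three balanced cases $\lfloor\sigma/2\rfloor\in\RR(a)$, which gives
Theorem~1 of [BFG1998]. Putting $R=0$ gives their Theorem~2.

\begin{cor}$\!${\bf .}
Adjoin a balanced move $a$ to nim on $n\ge3$ piles. The least S-G value
whose set of positions changes is $2^k$ if $a_i^{(k)}=1$ for all $i$ and
$\sigma^{(k+1)}=1$. Otherwise it is $0$.
\end{cor}

One definition covers both relatives of nim.\medskip

\textbf{Definition 2.}\quad Fix a base $b$ and a modulus $q$. For
$x\in\N^n$, let $\Sigma(x)$ be the sequence of column sums
$\sum_i x_i^{(j)}\bmod q$ $(j\ge0)$, the digits being taken in
base~$b$.\medskip

If $b=q$, then $\Sigma(x)$ lists the digits of the S-G value of $x$ in
base-$b$ nim. If $b=2$, then $\Sigma(x)=0$ says that $x$ is a
$P$-position of Nim$_{q-1}$.

\begin{nim}$\!${\bf .}
Fix $q\ge4$, and let $b=q$ or $b=2$. The following two problems are
NP-complete. Their input is $n$ and a nonzero $a\in\N^n$ written in
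base~$b$.
\begin{enumerate}
\item Is there $x\in\N^n$ with $\Sigma(x+a)=\Sigma(x)$?
\item Is there $x\in\N^n$ with $\Sigma(x+a)=\Sigma(x)=0$?
\end{enumerate}
\end{nim}

\begin{cor}$\!${\bf .}
For every fixed $b\ge4$, it is NP-complete to decide whether an adjoined
move changes the S-G function of base-$b$ nim, and also whether it
changes the $P$-positions. For every fixed $p\ge3$, it is NP-complete to
decide whether an adjoined move changes the $P$-positions of Nim$_p$.
\end{cor}

In particular, unless NP$\,=\,$coNP, the harmless moves in these games
cannot all be given short, efficiently checkable certificates. The
number of piles has to be part of the input, since for fixed $n$ there
are only boundedly many carry vectors to examine at each digit.

\section{Proofs}

{\bf Notation}
\begin{enumerate}
\item $\oplus$ denotes nim-summation, and $I=\{1,\dots,n\}$.
\item $\chi(P)$ is 1 if the statement $P$ is true, and 0 otherwise.
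\item $c_i^{(j)}\in\{0,1\}$ is the carry into position $j$ in the
addition $x_i+a_i$. Thus $c_i^{(0)}=0$.
\item $[l,r]$ is the set of integers from $l$ to $r$.
\end{enumerate}

We begin with the standard fact behind the three cases of \S1.

\begin{lemma}$\!${\bf .}
Adjoin $a$ to a take-away game. If $\RR(a)=\emptyset$, the S-G function
is unchanged. Otherwise $\min\RR(a)$ is the least value whose set of
positions changes.
\end{lemma}
\textbf{Proof.} Suppose that each value less than $R$ has the same
positions in both games, and delete all these positions. In either game,
the positions of value $R$ form the unique set $K$ such that no move
joins two members of $K$, and every other remaining position has a move
into $K$. The old set $K$ keeps the second property when $a$ is
adjoined. It keeps the first if and only if $R\notin\RR(a)$. Now use
induction on $R$.\quad$\Box$\medskip

For Theorem~1, let $m$ be the highest position in which some $a_i$ has a
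1-bit, and put $X_j=\{i\in I: a_i^{(j)}\ne a_i^{(j+1)}\}$. Note that
$X_j=\emptyset$ for $j>m$.

\begin{lemma}$\!${\bf .}
In nim, $R\in\RR(a)$ if and only if there are subsets
$L_k,L_{k+1},\dots$ of $I$, eventually empty, such that
$L_k=\{i:a_i^{(k)}=1\}$ and, for every $j\ge k$:
\begin{enumerate}
\item[A.] $|L_j|$ is even;
\item[B.] $L_{j+1}\setminus L_j=X_j\setminus L_j$;
\item[C.] if $L_j=I$, then $R^{(j)}=\sigma^{(j+1)}$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Given $x$, put $L_j=\{i:a_i^{(j)}\ne c_i^{(j)}\}$. This
is the set of $i$ for which $x_i$ and $x_i+a_i$ differ in position $j$.
It is empty for $j<k$ and for large $j$, and $L_k$ is as stated. So $x$
and $x+a$ have the same nim-sum if and only if A holds throughout.

If $i\notin L_j$, then $c_i^{(j+1)}=a_i^{(j)}$, whatever $x_i^{(j)}$ is.
This gives B. If $i\in L_j$, then $c_i^{(j+1)}=x_i^{(j)}$, that is,
\begin{equation}\label{digit}
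x_i^{(j)}=a_i^{(j+1)}\oplus\chi(i\in L_{j+1}).
\end{equation}
When $L_j=I$ and $|L_{j+1}|$ is even, summing (\ref{digit}) over $i$
shows that column $j$ of $x$ has parity $\sigma^{(j+1)}$. This gives C.

Conversely, let the sets be given, and put $L_j=\emptyset$ for $j<k$.
Define $x_i^{(j)}$ by (\ref{digit}) for $i\in L_j$. If $L_j\ne I$,
choose the other digits of column $j$, with at most one 1 among them, so
that the column has parity $R^{(j)}$. If $L_j=I$, it has this parity by
A and C. Only finitely many digits are nonzero. By B and induction on
$j$, the given sets are those belonging to $x$. Hence $x$ and $x+a$ both
have nim-sum $R$.\quad$\Box$\medskip

\textbf{Proof of Theorem~1.} If $a$ is not balanced, then $|L_k|$ is odd
and A fails. So let $a$ be balanced. Then $|L_k|$ is even and positive.
In particular, $n\ge3$ in part~1. For $n\ge3$ we choose the sets as
follows.

\begin{center}{\bf Algorithm\quad Sets}\end{center}
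\begin{enumerate}
\item For $j$ from $k$ to $m$, put $F=X_j\setminus L_j$ and do:
\begin{enumerate}
\item If $|F|$ is even and positive, put $L_{j+1}=F$.
\item If $|F|$ is odd, let $L_{j+1}$ be $F$ together with one element
of $L_j$.
\item If $F$ is empty, let $L_{j+1}$ consist of two elements of $L_j$.
\end{enumerate}
\item For $j>m$, put $L_{j+1}=\emptyset$.
\end{enumerate}

In step~1 each $|L_j|$ is even and positive, by induction, so the
choices can be made. Conditions A and B clearly hold. Moreover
$L_{j+1}\ne I$: in (a) and (b) it misses an element of $L_j$, and in (c)
it has $2<n$ elements. Thus C can restrict $R$ only at $j=k$, and it
does so exactly when $L_k=I$. Since $L_k$ is the same for all admissible
sequences, Lemma~2 gives parts 1 and 2.

Now let $n=2$. By A, every $L_j$ is $\emptyset$ or $I$, and $L_k=I$.
Put
$$E=\{j\ge k:R^{(j)}\ne\sigma^{(j+1)}\}.$$
A nonempty $X_l$ equals $I$ if and only if
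$\sigma^{(l)}=\sigma^{(l+1)}$. So the condition in part~3 says that
$k\notin E$ and that, whenever $j\in E$ and $l\ge j$ is least with
$X_l\ne\emptyset$, we have $X_l=I$ and $l+1\notin E$.

This is necessary. By C we have $k\notin E$, and $L_j=\emptyset$ for
$j\in E$. Then B gives $L_j=\dots=L_l=\emptyset$ and $L_{l+1}=X_l$.
Hence $X_l=I$ by A, and $l+1\notin E$ by C.

For sufficiency, call $j$ {\it closed\/} if there is $e\in E$ with
$e\le j$ such that $X_h=\emptyset$ for all $e\le h<j$. Put
$L_j=\emptyset$ if $j$ is closed or $j>m+1$, and $L_j=I$ otherwise.
Then $L_k=I$, and A and C hold. For B we must check that $L_j=\emptyset$
implies $L_{j+1}=X_j$. This is clear for $j>m$, so let $j\le m$ be
closed. If $X_j=\emptyset$, then $j+1$ is closed. If
$X_j\ne\emptyset$, the hypothesis gives $X_j=I$ and $j+1\notin E$, so
$j+1$ is not closed.\quad$\Box$\medskip

{\bf Example:} Let $a=(1,1,1,3)$ and $R=1$. The algorithm may choose
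$L_0=I$, $L_1=\{1,2\}$, $L_2=\{1,4\}$. Lemma~2 then yields
$x=(3,1,2,1)$ and $x+a=(4,2,3,4)$, both of nim-sum 1.\bigskip

We turn to Theorem~2. From now on $q\ge4$ is fixed, and all congruences
are modulo $q$. We first prove hardness of an intermediate problem, and
then encode that problem in carries.\medskip

\textbf{Definition 3.}\quad A {\it walk problem\/} has {\it slots\/}
$1,\dots,T$ and a finite multiset of {\it windows\/} $[l,r]$ with
$1\le l<r\le T$, each of type $\U$ (up) or $\D$ (down). A
{\it placement\/} puts, for every window, one {\it step\/} of its type
in one of its slots. A slot may receive any number of steps. The
{\it height\/} $H_t$ is the number of $\U$-steps minus the number of
$\D$-steps in $[1,t]$. Each slot $t$ has a {\it test\/}, either
$H_t\equiv h_t$ or $H_t\not\equiv h_t$. The height $H_T$ does not depend
on the placement, and we require the last test to be a congruence that
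it satisfies. A {\it solution\/} is a placement passing all the
tests.\medskip

Our walk problems are assembled from the {\it blocks\/} of Table~1,
where slots and heights are counted from the beginning of the block.
There is also a block $M'$, obtained from $M$ by interchanging $\U$ and
$\D$ and negating the heights.\medskip

\centerline{\textbf{Table 1}}
\begin{center}
\small
\begin{tabular}{c|l|l|l|l|l}
&tests on $H_1,H_2,\dots$&local windows&marks&inputs&outputs\\
\hline
$V$&$\not\equiv0,\ \equiv0$&&$\U_2,\D_2$&&$\U_1,\D_1$\\
$M$&$\not\equiv0,\ \equiv1,\ \not\equiv0,\ \equiv0$
 &$\D[1,3],\U[2,4]$&$\U_2,\D_4$&$\D_3$&$\U_1$\\
$C$&$\not\equiv0,\ \not\equiv0,\ \equiv0,\ \not\equiv-1,\ \equiv-1$
 &$\D[2,4],\U[3,5]$&$\U_3,\D_3,\D_5$&$\U_1,\D_2,\D_4$&
\end{tabular}
\end{center}

A {\it mark\/} $\U_t$ is a label of type $\U$ on slot $t$. Inputs and
outputs are called {\it ports\/}; the port $\U_t$ has type $\U$ and sits
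immediately after slot $t$. The same goes for $\D_t$.

A {\it filling\/} of a block consists of one {\it local\/} step in each
local window, and any number of further steps, called {\it external\/},
such that all the tests of the block are passed. It is {\it tight\/} if,
for each type, there are as many external steps as marks. The
{\it value\/} of a port is the number of external steps minus the number
of marks that have its type and precede it in the block.

\begin{lemma}$\!${\bf .}
\begin{enumerate}
\item Every filling has at least as many external steps as marks. If the
numbers are equal, it has at least as many external $\U$-steps as
$\U$-marks.
\item In a tight filling of $V$, the two values are $0$ and $1$ in some
order. In a tight filling of $M$ or $M'$, a positive input value forces
a positive output value. In a tight filling of $C$, the three values are
not all positive.
\item There are tight fillings of $V$ with values $(1,0)$ and $(0,1)$,
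of $M$ and $M'$ with values $(0,0)$ and $(1,1)$, and of $C$ with values
$(0,1,1)$, $(1,0,1)$ and $(1,1,0)$.
\end{enumerate}
\end{lemma}
\textbf{Proof.} Since $q\ge4$, neither zero nor two steps can change the
height by $\pm1$ modulo $q$, and neither one nor three steps can leave
it unchanged. We prove parts 1 and 2 block by block.

{\sc Block $V$.} Both slots contain a step. If there are only two steps,
they have opposite types, and the claims follow.

{\sc Block $M$.} Slots 1 and 2 together contain either a single step or
at least three. A single step must be a $\U$ in slot~1, and is therefore
external. Likewise slots 3 and 4 contain either a single step, an
external $\D$ in slot~4, or at least three. The local steps lie
somewhere, so there are at least four steps, and at least two of them
are external.

Suppose there are exactly four. The local steps cancel, so the external
ones are a $\U$ and a $\D$. One half of the block has a single step, so
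that $\U$ is in slot~1 or that $\D$ is in slot~4. A positive input value
excludes the latter, and then the output value is 1. Block $M'$ is
symmetric.

{\sc Block $C$.} Slots 1 and 3 each contain a step, and slots 1--3
contain two steps or at least four. Slots 4 and 5 contain either a
single step, an external $\D$ in slot~5, or at least three. If the two
parts had two steps and one step, both local steps would have to be the
single step in slot~3. So there are at least five steps, and at least
three are external. If there are exactly five, the local $\U$ is not the
only $\U$, because $-3\not\equiv-1$. This proves part~1.

Suppose the filling is tight and the first two values are positive. Then
slots 1 and 2 contain at least two steps, so slots 1--3 contain at least
four. The fifth step is an external $\D$ in slot~5. At most one external
$\D$ precedes the third port, whose value is therefore not positive.

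For part~3 we list the fillings in the order stated. Bars separate
slots, a dot is an empty slot, and lower-case letters are local steps:
$$
\begin{array}{llll}
V:&\U\,|\,\D,&\D\,|\,\U;&\\
M:&\ld\,|\,\lu\U\,|\cdot|\,\D,&\U\,|\cdot|\,\ld\D\,|\,\lu;&\\
C:&\D\,|\cdot|\,\U\,|\,\ld\D\,|\,\lu,\quad
 &\U\,|\cdot|\,\D\,|\,\ld\D\,|\,\lu,\quad
 &\U\,|\,\ld\D\,|\,\lu\,|\cdot|\,\D.\quad\Box
\end{array}
$$

\begin{lemma}$\!${\bf .}
Deciding whether a walk problem has a solution is NP-hard, even if all
its tests are congruences.
\end{lemma}
\textbf{Proof.} By [dBK2012], satisfiability is NP-complete for formulas
in conjunctive normal form of the following kind. Every clause has at
most three literals, all positive or all negative. A drawing without
crossings is supplied, in which the variables $v_1,\dots,v_s$ are
disjoint segments on a horizontal line, the positive clauses are
horizontal segments above the line, the negative clauses are horizontal
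segments below it, and each clause is joined to its variables by
vertical legs. By doubling legs we may assume that every clause has
exactly three literals, not necessarily distinct.

List the literals of the upper legs from left to right, followed by
those of the lower legs from right to left. The resulting word $\Omega$
arises from $v_1\cdots v_s\bar v_s\cdots\bar v_1$ by replacing each
letter with zero or more copies. The clauses partition $\Omega$ into
triples, no two of which interlace. A triple whose first and last
letters are closest together consists of consecutive letters. So
$\Omega$ can be erased clause by clause, always removing three
consecutive letters.\medskip

{\it The sequence of blocks.} Store a word in two stacks. An initial
segment is on the $\U$-stack, with its last letter on top. The rest is
on the $\D$-stack, with its first letter on top. Let the blocks stand
for the following operations.
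\begin{itemize}
\item $V$ pushes a variable on the $\U$-stack and its negation on the
$\D$-stack.
\item $M$ pops a letter from the $\D$-stack and pushes any chosen number
of copies of it, possibly none, on the $\U$-stack. $M'$ does the same in
the other direction.
\item $C$ pops one letter from the $\U$-stack and two from the
$\D$-stack.
\end{itemize}
With $s$ operations $V$ we create $v_1\cdots v_s\bar v_s\cdots\bar v_1$.
With $M$ and $M'$ we turn it into $\Omega$. We then erase each clause by
one operation $C$, after moving the division point with $M$ and $M'$.
This takes $O((s+|\Omega|)^2)$ operations and leaves both stacks empty.

Concatenate the corresponding blocks, obtaining slots $1,\dots,T$.
Subtract from every target $h_t$ the number of blocks $C$ that precede
its block. Since each block ends with a congruence, the tests are all
passed if and only if every block passes its own tests.\medskip

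{\it The windows.} Each stack entry defines a {\it wire\/}, of the type
of its stack, from the output port at which it is pushed to the input
port at which it is popped. In $C$, the top entry of the $\D$-stack is
popped at $\D_2$ and the next one at $\D_4$. The {\it span\/} of a wire
is the set of slots between its two ports; it has at least two slots.
By the stack discipline, two spans of the same type are nested or
disjoint.

Besides the local windows, create one {\it external window\/} for every
mark. It has the type of the mark, and is the shortest span of that type
containing the mark, or $[1,T]$ if there is none. Counting marks and
local windows in Table~1 shows that the last test always holds.

Suppose every block has a tight filling. We claim that the external
steps can be assigned bijectively to external windows of their types
that contain them if and only if
\begin{equation}\label{wire}
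\mbox{for every wire,\quad
value of its input port $\ge$ value of its output port.}
\end{equation}
Fix a type. By tightness, (\ref{wire}) says that every span contains at
least as many external steps as marks. The external windows contained in
a span are exactly those whose marks lie in it. So (\ref{wire}) is
necessary. Conversely, serve the windows in order of increasing length.
When a window $J$ is served, the steps in $J$ that are already taken
belong to other windows contained in $J$. Hence a step in $J$ is still
free, by (\ref{wire}) if $J$ is a span and by tightness if $J=[1,T]$.
This proves the claim.\medskip

{\it Correctness.} Suppose the formula is satisfiable, and fix a
satisfying assignment. By Lemma~3(3), we can fill every $V$, $M$ and
$M'$ tightly so that ports carrying true literals have value 0 and ports
carrying false literals have value 1. Fill every $C$ tightly with value
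0 at the port of one true literal and value 1 at the other two. Then
(\ref{wire}) holds, and the walk problem has a solution.

Conversely, a solution gives a filling of every block. The total number
of external steps equals the total number of marks. By Lemma~3(1), these
numbers are equal in each block. The total number of external $\U$-steps
also equals the total number of $\U$-marks, so, by Lemma~3(1) again,
every filling is tight. Hence (\ref{wire}) holds. Declare a literal true
if its port in the block $V$ that creates it has value 0. By Lemma~3(2)
this is a truth assignment. By (\ref{wire}), Lemma~3(2) and induction
along the blocks, every wire carrying a false literal has positive
values at both ends. So each block $C$ receives a true literal, and the
formula is satisfied.\medskip

Finally we remove the tests $H_t\not\equiv h_t$, one at a time. Add
$q-2$ windows $[t,t+1]$ of type $\U$, replace the test by
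$H_t\equiv h_t-1$, and add $q-2$ to all later targets. The new steps can
raise $H_t$ by any of $0,\dots,q-2$, so the new test can be met exactly
when the old one held. The other tests are unaffected.\quad$\Box$\medskip

For $w\in\N$, a {\it carry sequence\/} of $w$ is the sequence of carries
in a base-$b$ addition $x+w$, for some $x\in\N$. For $b=q$ the next
lemma is a form of Irie's recursion [Iri2018].

\begin{lemma}$\!${\bf .}
A $0$-$1$ sequence $(c^{(j)})_{j\ge0}$ is a carry sequence of $w$ if and
only if it starts with $0$, is eventually $0$, and satisfies
$$c^{(j+1)}\le c^{(j)}\ \mbox{ if }w^{(j)}=0,\qquad
c^{(j+1)}\ge c^{(j)}\ \mbox{ if }w^{(j)}=b-1.$$
There is $x$ with $\Sigma(x+a)=\Sigma(x)$ if and only if the $a_i$ have
carry sequences such that
\begin{equation}\label{col}
\sum_{i}\Big(\lfloor a_i/b^j\rfloor+c_i^{(j)}\Big)\equiv0
\qquad\mbox{for all }j\ge0.
\end{equation}
\end{lemma}
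\textbf{Proof.} The conditions on $(c^{(j)})$ are clearly necessary. If
they hold, the digits $x^{(j)}=(b-1)c^{(j+1)}$ produce these carries.
Next,
$$x_i^{(j)}=\lfloor x_i/b^j\rfloor-b\lfloor x_i/b^{j+1}\rfloor,\qquad
\lfloor x_i/b^j\rfloor=\sum_{l\ge j}x_i^{(l)}b^{l-j}.$$
So $\Sigma(x)$ determines the residues of the sums
$\sum_i\lfloor x_i/b^j\rfloor$, and is determined by them. It remains to
note that
$\lfloor(x_i+a_i)/b^j\rfloor-\lfloor x_i/b^j\rfloor
=\lfloor a_i/b^j\rfloor+c_i^{(j)}$.\quad$\Box$\medskip

We shall need a pile that forces all the other piles to retain a carry.
A {\it schedule\/} for $w$ consists of a carry sequence of $w$ and a
nonincreasing, eventually zero sequence of integers $g_0,g_1,\dots$ such
that
$$g_j+\lfloor w/b^j\rfloor+c^{(j)}\equiv0\qquad(j\ge0).$$
Let $g(w)$ be the least value of $g_0$ in a schedule. If $w<b^L$, then
taking all carries 0 and choosing the $g_j$ backwards shows that $g(w)$
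exists and is at most $qL$.

\begin{lemma}$\!${\bf .}
Given $G\ge1$, one can compute in time polynomial in $G$ a multiple $w$
of $q$, together with $g(w)$, such that $g(w)\ge G$ and $g(w)\equiv0$.
\end{lemma}
\textbf{Proof.} Put $w_G=2G$. For $i=G-1,\dots,0$ put
$w_i=b^qw_{i+1}+d_i$, where $0\le d_i<q$ is chosen so that
$w_i\equiv2i$. Let $w=w_0$. It has $O(G)$ digits, and
$\lfloor w/b^{qi}\rfloor=w_i$.

In any schedule, $g_{qi}\equiv-2i$ or $-2i-1$ for $0\le i\le G$. As
$q\ge4$, consecutive terms of $g_0,g_q,\dots,g_{qG}$ are distinct. Hence
$g_0\ge G$. Also $g_0\equiv0$, since $w\equiv0$ and $c^{(0)}=0$.

If $w<b^L$, a schedule remains a schedule when $c^{(j)}$ and $g_j$ are
replaced by 0 for all $j>L$. So $g(w)$ is found by computing, for
$j=L,\dots,0$ and both values of $c^{(j)}$, the least $g_j$ that can be
continued upwards.\quad$\Box$\medskip

\textbf{Proof of Theorem~2.} We first show that both problems are in NP.
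Let all $a_i<b^L$, and let $x$ be a witness. From position $L$ on, the
set of piles with a carry can only shrink. Delete from $x$ every column
$j\ge L$ across which this set stays the same. The sum $x+a$ loses the
same columns and is otherwise unchanged. We obtain a witness with at
most $L+n$ columns.

For hardness, take a walk problem with tests $H_t\equiv h_t$, and put
$H_0=h_0=0$. We construct the entries of $a$, which we call piles, in
three stages. A carry sequence is {\it full\/} if
$c^{(T+1)}=1$.\medskip

{\sc Stage 1.} For each $\U$-window $[l,r]$, take a pile
$b^r-b^{l-1}$. Its digits are $b-1$ in positions $l-1,\dots,r-1$ and 0
elsewhere. By Lemma~5, its full carry sequences, restricted to
$0\le t\le T+1$, are exactly
$$c^{(t)}=\chi(t\ge\tau),\qquad\tau\in[l,r].$$
For each $\D$-window $[l,r]$, take a pile $b^{l-1}+b^{r-1}$. Its full
carry sequences vanish for $t<l$, are nonincreasing on $[l,r-1]$, and
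equal 1 on $[r,T+1]$. So their restrictions are exactly
$$c^{(t)}=\chi(t\ge l)+\chi(t\ge r)-\chi(t\ge\tau),\qquad\tau\in[l,r].$$
Regard $\tau$ as the slot of the window's step. Choosing full sequences
then amounts to choosing a placement. For $0\le t\le T$, these piles
contribute $H_t+K_t$ to the sum (\ref{col}) with $j=t$, where $K_t$ is
easily computed and does not depend on the placement.\medskip

{\sc Stage 2.} For $0\le j\le T$ take $\mu_j$ piles of size $b^j$, with
$0\le\mu_j<q$ to be chosen. A full sequence of $b^j$ has
$c^{(t)}=\chi(t>j)$ for $t\le T+1$. Writing $S_t=\mu_0+\dots+\mu_t$,
these piles contribute
$$Y_t=S_t+\sum_{j>t}\mu_jb^{j-t}.$$
We have $Y_T=S_T$, and $Y_t=bY_{t+1}-(b-1)S_t$ for $t<T$. Since $b=2$ or
$b=q$, the number $b-1$ is invertible modulo $q$. So we can choose the
residues of $S_T,S_{T-1},\dots,S_0$ in turn, and with them the $\mu_j$,
such that
$$Y_t\equiv-K_t-h_t\qquad(0\le t\le T).$$
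For full sequences, the congruence (\ref{col}) with $j=t\le T$ now reads
$H_t\equiv h_t$. For $t=T$ this always holds, and every pile contributes
exactly 1. Hence the number $G$ of piles taken so far is a multiple
of $q$.\medskip

{\sc Stage 3.} Take $w$ from Lemma~6, and add $g(w)-G$ piles of size 1.
Their number is a multiple of $q$, so when full they do not affect
(\ref{col}) for $j\le T$. Call the $g(w)$ piles taken so far
{\it ordinary\/}; all of them are less than $b^{T+1}$.

Next add the pile $b^{T+1}w$. Its carry sequences are those of $w$,
shifted by $T+1$ positions. As $q$ divides $w$, it does not affect
(\ref{col}) for $j\le T$ either. Finally add $q-1$ piles of size 0,
whose carries are all 0. This defines $a$, in polynomial time.\medskip

Suppose (\ref{col}) has a solution. Let $g_j$ be the number of ordinary
piles with $c^{(T+1+j)}=1$. These piles have only zero digits from
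position $T+1$ on, so $(g_j)$ is nonincreasing. By (\ref{col}) it forms,
with the carries of $w$, a schedule for $w$. Therefore $g_0\ge g(w)$,
which means that every ordinary pile has a full sequence. The
congruences (\ref{col}) for $j\le T$ then give a solution of the walk
problem.

Conversely, a solution of the walk problem gives full sequences, up to
position $T+1$, that satisfy (\ref{col}) for $j\le T$. Take a schedule
with $g_0=g(w)$, and let exactly the first $g_j$ ordinary piles have a
carry into position $T+1+j$. By Lemma~5 these are carry sequences, and
(\ref{col}) holds for all $j$.

Thus problem~1 is NP-hard, by Lemmas 4 and 5. For our vector $a$ the two
problems have the same answer. Indeed, in the $q-1$ coordinates with
$a_i=0$ we may give $x$ digits 0 and 1 so as to make every column sum
divisible by $q$, and this alters $\Sigma(x)$ and $\Sigma(x+a)$ in the
same way.\quad$\Box$\medskip

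{\bf Proof of Corollaries 1 and 2.} By Lemma~1, the value sought in
Corollary~1 is $\min\RR(a)$, which is read off from parts 1 and 2 of
Theorem~1. For Corollary~2, combine Lemma~1 with Theorem~2, taking $q=b$
for base-$b$ nim, and $b=2$, $q=p+1$ for Nim$_p$.\quad$\Box$\medskip

The hypothesis $q\ge4$ is essential to this construction. Modulo 3, two
down-steps have the effect of one up-step, and block $M$ acquires the
tight filling $\ld\,|\,\D\,|\,\U\,|\,\lu$, with input value 1 and output
value 0. We do not know whether the problems of Theorem~2 can be solved
in polynomial time for $q=3$.\bigskip

\begin{center}
{\bf References}
\end{center}

1. [BCG1982] E.R. Berlekamp, J.H. Conway and R.K. Guy, {\it Winning
Ways\/} (two volumes), Academic Press, London, 1982.

2. [BFG1998] U. Blass, A.S. Fraenkel and R. Guelman, How far can Nim in
disguise be stretched?, {\it J. Combin. Theory\/} (Ser.~A) {\bf 84}
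(1998) 145--156; arXiv:math/9809079.

3. [Cor1988] G. Cornu\'ejols, General factors of graphs,
{\it J. Combin. Theory\/} (Ser.~B) {\bf 45} (1988) 185--198.

4. [dBK2012] M. de Berg and A. Khosravi, Optimal binary space partitions
for segments in the plane, {\it Internat. J. Comput. Geom. Appl.\/}
{\bf 22} (2012) 187--205.

5. [EdW2014] J. Elffers and M. de Weerdt, Scheduling with two non-unit
task lengths is NP-complete, preprint, 2014.

6. [FrL1991] A.S. Fraenkel and M. Lorberbom, Nimhoff games,
{\it J. Combin. Theory\/} (Ser.~A) {\bf 58} (1991) 1--25.

7. [Iri2018] Y. Irie, Mixed-radix Nim, arXiv:1801.00616, 2018.

8. [Moo1910] E.H. Moore, A generalization of the game called Nim,
{\it Ann. of Math.\/} (2) {\bf 11} (1910) 93--94.
\end{document}
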